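\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{lema}[teor]{Lemma}

\theoremstyle{definition}
\newtheorem{defin}[teor]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[teor]{Remarks}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\Fr}{\operatorname{Fr}}

\begin{document}

\title{On almost transitive renormings of $\ell_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 Mathematics Subject Classification: 46B03, 46B04, 46B26, 06E10.}

\begin{abstract}
We prove that $\ell_\infty$, and therefore $L_\infty[0,1]$, has an equivalent norm whose isometry group has dense orbits on the unit sphere. In particular, an infinite-dimensional injective Banach space can be almost transitive. The renormed space is a weighted space of continuous functions on an increasing union of separable, extremally disconnected compacta. These are obtained from a Boolean algebra carrying a maxitive measure, by means of an extension lemma for such measures which respects all their symmetries. The proof works in {\sf ZFC}, for both real and complex scalars.
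\end{abstract}

\maketitle

\section{Introduction}

A Banach space $X$ is called almost transitive if, given $x,y\in X$ of norm one and $\e>0$, there is a surjective linear isometry $S$ of $X$ such that $\|Sx-y\|\leq\e$. It is called transitive if one can also take $\e=0$. These notions come from Mazur's rotations problem, which asks whether a separable transitive space must be a Hilbert space. A basic question of the subject is to decide which Banach spaces have an equivalent almost transitive norm; see \cite[Problem IV.2]{dgz} and the surveys \cite{becerra,cfr}.

For the classical separable spaces the answer is known. The usual norm of $L_p[0,1]$ is almost transitive for $1\leq p<\infty$, and $C[0,1]$ can be given an almost transitive norm; see \cite{cabello,kawamura,rambla} and \cite[Section 1]{cfr}. On the other hand, $c_0$ and $\ell_1$ have no such renorming \cite{becerra,fr}. Neither has $\ell_p$ for $1<p<\infty$, $p\neq2$, by a theorem of Dilworth and Randrianantoanina \cite{dr}. As far as we know, the case $p=\infty$ had remained undecided. We settle it here.

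\begin{teor}\label{main}
The real or complex space $\ell_\infty$ is isomorphic to an almost transitive Banach space $X$. Moreover, $X$ is $8$-injective and, in the real case, it is an abstract $M$-space.
\end{teor}

The closest earlier results are the almost transitive $M$-spaces found by Cabello S\'anchez \cite{cabello}, who used ultraproducts of $L_p$-spaces with $p\to\infty$, and by Ferenczi, Lopez-Abad, Mbombo and Todorcevic \cite{flmt}, who used a Fra\"\i ss\'e limit. Neither method leads to $\ell_\infty$: an infinite-dimensional injective space is neither separable nor an ultraproduct over a countably incomplete ultrafilter \cite{hensonmoore}. Lusky \cite{lusky} proved that every separable space is $1$-complemented in an almost transitive one, and the same is true without separability \cite[Theorem 2.14]{becerra}, but this does not identify the larger space. We know of no previous example of an infinite-dimensional almost transitive space which is injective.

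The norm of our space has the form $\sup w|f|$ for a certain weight $w$, which has to meet two competing demands. To get almost transitivity we make rescaled pieces of $w$ reappear everywhere. To get injectivity we make the level sets of $w$ extremally disconnected, each being a retract of the larger ones. Section 2 collects the tools we borrow. In Section 3 we construct a Boolean algebra by attending to the two demands alternately, $\omega_1$ times. The main point is Lemma~\ref{extension}, which allows us to add new elements without losing the symmetries already present. In Section 4 we define $X$ and show that it is isomorphic to $\ell_\infty$. Section 5 contains the proof that $X$ is almost transitive.

\section{Background}

We write $\ell_\infty(X_n)$ for the $\ell_\infty$-sum of a sequence of Banach spaces, $\mathfrak c$ for the cardinal of the continuum and $\Q_+$ for the multiplicative group of positive rationals. A chain $(A_\xi)$ of sets is always increasing and indexed by an ordinal; it is continuous if $A_\delta=\bigcup_{\xi<\delta}A_\xi$ at every limit $\delta$.

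\subsection{Injective spaces}
A Banach space $X$ is $\lambda$-injective if every $X$-valued operator $t$ extends to any superspace of its domain with norm at most $\lambda\|t\|$. If $K$ is an extremally disconnected compact space, then $C(K)$ is $1$-injective, and every bounded continuous function on a dense open subset of $K$ extends continuously to $K$; see \cite{lacey}. We will also need Lindenstrauss' theorem \cite{lind}: every infinite-dimensional complemented subspace of $\ell_\infty$ is isomorphic to $\ell_\infty$.

\subsection{Boolean algebras}
Our general reference is \cite{handbook}. A subalgebra $D'$ of a Boolean algebra $D$ is \emph{regular} if every nonzero $x\in D$ has a \emph{reduction} in $D'$, that is, a nonzero $y\in D'$ such that every nonzero $y'\leq y$ in $D'$ meets $x$. A subset of $D$ is predense if each nonzero element of $D$ meets one of its members. Clearly, a predense subset of a regular subalgebra of $D$ is predense in $D$.

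The free algebra on a set $I$ is denoted by $\Fr(I)$. An algebra is \emph{projective} if it is a retract of a free algebra. Homomorphisms defined on a projective algebra can be lifted through surjections. Projective algebras are ccc, since free algebras are. We use the following part of Koppelberg's characterization of Cohen algebras \cite{koppelberg}, which is also restated in \cite{koppshelah}.

\begin{teor}\label{cohen}
Let $D$ be the union of a continuous chain $(D_\xi)$ of regular subalgebras such that $D_0$ is countable and each $D_{\xi+1}$ is generated by $D_\xi$ and a countable set. Then the completion of $D$ has a dense projective subalgebra.
\end{teor}

The next lemma lists some standard consequences of the conclusion. By a \emph{model} we mean a countable elementary submodel of $H(\theta)$, where $\theta$ is a sufficiently large regular cardinal.

\begin{lema}\label{projective}
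Let $D$ be a complete Boolean algebra with $|D|\leq\mathfrak c$ having a dense projective subalgebra.
\begin{itemize}
\item[(a)] The Stone space of $D$ is separable.
\item[(b)] If $q:D'\to D$ is a surjective homomorphism and $D'$ is complete, there is a homomorphism $s:D\to D'$ such that $qs$ is the identity.
\item[(c)] If $M$ is a model and $D\in M$, then $D\cap M$ is regular in $D$.
\end{itemize}
\end{lema}

\begin{proof}
Let $F$ be the dense projective subalgebra. We may regard $F$ as a subalgebra of $\Fr(I)$, with $|I|\leq\mathfrak c$, and fix a retraction $\rho:\Fr(I)\to F$.

(a) Since $\{0,1\}^I$ is separable, $\Fr(I)$ is $\sigma$-centered. Hence so are $F$ and $D$.

(b) Lift the inclusion of $F$ to a homomorphism $F\to D'$ and extend it to $s:D\to D'$ by Sikorski's theorem. Then $qs$ fixes $F$ pointwise. As $F$ is dense, $qs(x)\geq x$ for all $x\in D$. Taking complements gives equality.

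(c) We may assume that $F$, $I$ and $\rho$ belong to $M$, so that $\Fr(I)\cap M=\Fr(I\cap M)$. It suffices to find a reduction of each nonzero $x\in F$. Let $\bar x$ be the least element of $\Fr(I\cap M)$ above $x$ and put $y=\rho(\bar x)$. Then $y\in D\cap M$ and $y\geq x$. Suppose that a nonzero $y'\leq y$ in $D\cap M$ is disjoint from $x$. By elementarity there is a nonzero $u\leq y'$ in $F\cap M$. Since $u\wedge x=0$ and $u\in\Fr(I\cap M)$, one has $u\wedge\bar x=0$. Thus $u=u\wedge y=\rho(u\wedge\bar x)=0$, a contradiction.
\end{proof}

\section{Gauged Boolean algebras}

We shall work with maxitive measures in the sense of Shilkret \cite{shilkret}, requiring only finite maxitivity. A short name will be convenient.

\begin{defin}
A \emph{gauge} on a Boolean algebra $A$ is a function $m:A\to[0,\infty]$ such that $m(0)=0$, $m(1)=\infty$ and
$$
m(a\vee b)=\max\{m(a),m(b)\}\qquad(a,b\in A).
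$$
A \emph{dilation of ratio} $\lambda\in\Q_+$ is an automorphism $\gamma$ of $A$ such that $m(\gamma a)=\lambda m(a)$ for all $a\in A$.
\end{defin}

Nonzero elements are allowed to have gauge zero. The letters $u,v$ will from now on stand for numbers in $(0,\infty)$. The \emph{level} $v$ of a gauged algebra $A$ is the quotient $A^v$ of $A$ by the ideal $\{a:m(a)\leq v\}$.

A subalgebra $A$ of a gauged algebra $B$ is given the restricted gauge, so that $A^v$ is a subalgebra of $B^v$. We say that $A$ is \emph{levelwise regular} in $B$ if $A^v$ is regular in $B^v$ for every $v$. This means that whenever $b\in B$ and $m(b)>v$ there is $a\in A$, with $m(a)>v$, such that
\begin{equation}\label{reduction}
m(a'\wedge b)>v\quad\text{for all $a'\in A$ with $a'\leq a$ and $m(a')>v$.}
\end{equation}
This relation is transitive. Also, if $A$ is levelwise regular in each term of a chain, then it is so in the union.

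\begin{defin}
A gauged algebra $B$ is a \emph{tame extension} of $A$ if it is the union of a continuous chain $(A_\xi)$ of subalgebras, with $A_0=A$, such that each $A_\xi$ is levelwise regular in $A_{\xi+1}$ and each $A_{\xi+1}$ is generated by $A_\xi$ and a countable set. We call $B$ \emph{tame} if it is a tame extension of $\{0,1\}$.
\end{defin}

By induction, every term of such a chain is levelwise regular in $B$. Concatenating chains one sees that tameness is preserved by tame extensions, and by continuous chains of successive tame extensions.

\subsection{Extending a gauge}
The following lemma assumes nothing about the larger algebra.

\begin{lema}\label{extension}
Let $m$ be a gauge on a subalgebra $A$ of a Boolean algebra $C$. There is a gauge $\mu$ on $C$ such that:
\begin{itemize}
\item[(a)] $\mu$ extends $m$.
\item[(b)] $A$ is levelwise regular in $C$.
\item[(c)] Every automorphism of $C$ which restricts to a dilation of $A$ of ratio $\lambda$ is a dilation of $C$ of ratio $\lambda$.
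\end{itemize}
\end{lema}

\begin{proof}
For $R\subset C\times(0,\infty)$ and $c\in C$, let $\mu_R(c)$ be the infimum of those $v$ for which
$$
c\leq c_1\vee\dots\vee c_n\quad\text{for some }(c_1,v_1),\dots,(c_n,v_n)\in R\text{ with all }v_i\leq v.
$$
Here $n=0$ is allowed, and $\inf\varnothing=\infty$. Clearly $\mu_R(0)=0$ and $\mu_R(c\vee d)=\max\{\mu_R(c),\mu_R(d)\}$. Let $R'$ be the set of pairs $(c,v)$ satisfying:
\begin{itemize}
\item[$(*)$] for every $a\in A$ with $m(a)>v$ there is $a'\in A$ such that $a'\leq a$ and $m(a')>\max\{v,\mu_R(a'\wedge c)\}$.
\end{itemize}
The map $R\mapsto R'$ is monotone. Put $R_0=\varnothing$ and $R_{\xi+1}=R_\xi'$, and take unions at limit ordinals. These sets increase, so they stabilize at some $R$ with $R'=R$. We take $\mu=\mu_R$. The \emph{rank} of a pair in $R$ is the least $\xi$ for which it belongs to $R_{\xi+1}$.

(a) If $c\in A$ and $m(c)\leq v$, then $(c,v)$ satisfies $(*)$, as witnessed by $a'=a\setminus c$. Hence $\mu\leq m$ on $A$.

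For the reverse inequality, call a finite family $(c_1,v_1),\dots,(c_n,v_n)$ in $R$ \emph{bad} if there is $a\in A$ such that
$$
a\leq c_1\vee\dots\vee c_n\quad\text{and}\quad m(a)>\max\{0,v_1,\dots,v_n\}.
$$
We must show that no bad family exists. Otherwise, choose one for which the natural sum $\omega^{\xi_1}\oplus\dots\oplus\omega^{\xi_n}$ is least, where $\xi_i$ is the rank of $(c_i,v_i)$, and let $a$ be as above. The empty family is not bad, so $n\geq1$, and we may assume that $v_1$ is the largest of the $v_i$.

Since $(c_1,v_1)\in R_{\xi_1}'$ and $m(a)>v_1$, there is $a'\leq a$ in $A$ with $m(a')>v_1$ and $m(a')>\mu_{R_{\xi_1}}(a'\wedge c_1)$. Thus $a'\wedge c_1\leq d_1\vee\dots\vee d_k$ for some pairs $(d_j,u_j)$ of rank less than $\xi_1$ with $u_j<m(a')$. Replace $(c_1,v_1)$ by these pairs. The new family is bad, as witnessed by $a'$, and its natural sum is smaller. This contradiction proves (a). In particular $\mu(1)=\infty$, so $\mu$ is a gauge.

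(b) If $\mu(c)>v$, then $(c,v)\notin R=R'$. The negation of $(*)$ provides $a\in A$, with $m(a)>v$, such that every $a'\leq a$ in $A$ with $m(a')>v$ satisfies $\mu(a'\wedge c)\geq m(a')>v$. This is (\ref{reduction}).

(c) If $\gamma$ is such an automorphism, induction on $\xi$ shows that $(c,v)\in R_\xi$ if and only if $(\gamma c,\lambda v)\in R_\xi$. Hence $\mu(\gamma c)=\lambda\mu(c)$.
\end{proof}

\subsection{Separating elements}
Two sequences $(a_n)$ and $(b_n)$ in a Boolean algebra are \emph{orthogonal} if $a_i\wedge b_j=0$ for all $i,j$. An element $s$ \emph{separates} them if $a_n\leq s$ and $b_n\wedge s=0$ for all $n$. Adjoining such elements one at a time is a familiar device in the construction of $C(K)$-spaces; see, for instance, \cite{haydon}. Here we have to adjoin whole orbits.

\begin{lema}\label{separation}
Let $A$ be a gauged algebra with $|A|\leq\mathfrak c$ and let $G$ be a countable group of dilations of $A$. There is a tame extension $C$ of $A$, with $|C|\leq\mathfrak c$, such that any two orthogonal sequences in $A$ are separated in $C$ and each $\gamma\in G$ extends to a dilation of $C$ with the same ratio.
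\end{lema}

\begin{proof}
Let $\bar A$ be the completion of the Boolean algebra $A$. The action of $G$ extends uniquely to $\bar A$. List as $(s_\xi)_{\xi<\mathfrak c}$ the suprema in $\bar A$ of the countable subsets of $A$. For $\xi\leq\mathfrak c$, let $C_\xi$ be the subalgebra generated by $A$ and $\{\gamma s_\eta:\gamma\in G,\ \eta<\xi\}$. These algebras are $G$-invariant and form a continuous chain, and $C_{\xi+1}$ is generated by $C_\xi$ and a countable set. Extend the gauge along the chain, using Lemma~\ref{extension} at successor steps and taking unions at limits. Then $C=C_{\mathfrak c}$ has the required properties, since $\sup_na_n$ separates $(a_n)$ from any sequence orthogonal to it.
\end{proof}

\subsection{Mixing dilations}
New symmetries are supplied by a Bernoulli shift.

\begin{lema}\label{shift}
Every tame gauged algebra $A$ with $|A|\leq\mathfrak c$ has a tame extension $C$, with $|C|\leq\mathfrak c$, such that:
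\begin{itemize}
\item[(a)] Every dilation of $A$ extends to a dilation of $C$ with the same ratio.
\item[(b)] For each $\lambda\in\Q_+\setminus\{1\}$ there is a dilation $\tau$ of $C$ of ratio $\lambda$ such that
$$
m(\tau a\wedge b)=\min\{\lambda m(a),m(b)\}\qquad(a,b\in A).
$$
\end{itemize}
\end{lema}

\begin{proof}
Let $C$ be the free product of copies $j_q(A)$ of $A$ indexed by $q\in\Q_+$, and identify $A$ with $j_1(A)$. Every element of $C$ is a finite join of \emph{rectangles} $\bigwedge_qj_q(a_q)$, where $a_q=1$ for all but finitely many $q$. Give such a rectangle the value $\min_q q\,m(a_q)$, and let $m(x)$ be the supremum of the values of the rectangles below $x$. Inclusion between nonzero rectangles is coordinatewise, so the gauge of a rectangle is its value.

To see that $m$ is a gauge, take a rectangle below $x\vee y$. Partition finitely many of its sides so that each resulting subrectangle lies below $x$ or below $y$. On each side choose a piece having the same gauge as the whole side. The corresponding subrectangle has the same value as the original one. Hence $m(x\vee y)=\max\{m(x),m(y)\}$.

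A dilation $\gamma$ of $A$ is extended by $j_q(a)\mapsto j_q(\gamma a)$, which gives (a). The automorphism defined by $\tau j_q(a)=j_{\lambda q}(a)$ satisfies (b).

It remains to check tameness. We add the factors one at a time. So let $D$ be generated by finitely many of them, including $j_1(A)$, and let $j_q(A)$ be a new factor. Let $(A_\xi)$ be a chain witnessing that $j_q(A)$ is tame; multiplying a gauge by a constant does not affect tameness. Let $D_\xi$ be generated by $D$ and $A_\xi$. We only need to show that $D_\xi$ is levelwise regular in $D_{\xi+1}$.

If $x\in D_{\xi+1}$ and $m(x)>v$, then $x\geq d\wedge b$ for some $d\in D$ and $b\in A_{\xi+1}$, both of gauge greater than $v$. Take $a\in A_\xi$ with $m(a)>v$ satisfying (\ref{reduction}) for $b$. Then $m(d\wedge a)>v$. If $y\in D_\xi$, $y\leq d\wedge a$ and $m(y)>v$, then $y\geq d'\wedge a'$, where $d'\leq d$ in $D$ and $a'\leq a$ in $A_\xi$ have gauge greater than $v$. Therefore
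$$
m(y\wedge x)\geq\min\{m(d'),m(a'\wedge b)\}>v,
$$
as required.
\end{proof}

Alternating the two constructions one obtains:

\begin{prop}\label{algebra}
There is a tame gauged algebra $B$, with $|B|\leq\mathfrak c$, having the following properties.
\begin{itemize}
\item[(a)] There are $e,z\in B$ with $m(e)=1$ and $m(z)=m(1\setminus z)=\infty$.
\item[(b)] Any two orthogonal sequences in $B$ are separated in $B$.
\item[(c)] For every countable $N\subset B$ and every $\lambda\in\Q_+\setminus\{1\}$ there is a dilation $\gamma$ of $B$ of ratio $\lambda$ such that
$$
m(\gamma a\wedge b)=\min\{\lambda m(a),m(b)\}\qquad(a,b\in N).
$$
\end{itemize}
\end{prop}

\begin{proof}
We construct a continuous chain $(B_\alpha)_{\alpha<\omega_1}$ of tame gauged algebras of size at most $\mathfrak c$, together with a countable group $G_\alpha$ of dilations of each $B_\alpha$. Let $B_0$ have three atoms, with gauges $1,\infty,\infty$, and let $G_0$ be trivial. This takes care of (a).

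Given $B_\alpha$ and $G_\alpha$, apply Lemma~\ref{separation}, and then apply Lemma~\ref{shift} to the result. Call the outcome $B_{\alpha+1}$. Fix an extension to $B_{\alpha+1}$ of each member of $G_\alpha$, with the same ratio. Let $G_{\alpha+1}$ be generated by these extensions and by one dilation $\tau$ for each $\lambda$, as in Lemma~\ref{shift}(b). At a limit $\delta<\omega_1$, the successive extensions of each dilation considered so far define a dilation of $B_\delta$. There are countably many of them, and we let $G_\delta$ be the group they generate.

The union $B$ of the chain is tame, and every member of every $G_\alpha$ extends to a dilation of $B$ with the same ratio. Since each countable subset of $B$ lies in some $B_\alpha$, properties (b) and (c) follow.
\end{proof}

\section{An injective $M$-space}

We fix $B$, $e$ and $z$ as in Proposition~\ref{algebra}. For every $v$, let $K_v$ be the set of ultrafilters on $B$ all of whose members have gauge greater than $v$. This is a closed subset of the Stone space of $B$, and its algebra of clopen sets is $B^v$. Note that $K_v\subset K_u$ when $u<v$.

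\begin{lema}\label{levels}
Each $B^v$ is complete and has a dense projective subalgebra. Hence $K_v$ is extremally disconnected and separable, and it is a retract of $K_u$ for every $u<v$.
\end{lema}

\begin{proof}
Since $B$ is tame, Theorem~\ref{cohen} applies to $B^v$. In particular $B^v$ is ccc. Two orthogonal sequences in $B^v$ have orthogonal representatives in $B$: given any representatives $a_n,b_n$, take $a_n\setminus\bigvee_{k\leq n}b_k$ and $b_n\setminus\bigvee_{k\leq n}a_k$. So they are separated in $B^v$.

Now let $N\subset B^v$. Take a maximal antichain among the elements lying below some member of $N$, and another among the elements disjoint from all members of $N$. Both are countable, and an element separating them is the supremum of $N$. Thus $B^v$ is complete. The remaining assertions follow from Theorem~\ref{cohen}, Lemma~\ref{projective}(a,b) and Stone duality.
\end{proof}

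Put
$$
T=\bigcup_{v>0}K_v\qquad\text{and}\qquad w(t)=\sup\{v:t\in K_v\}\quad(t\in T).
$$
Let $\C$ be the algebra of those $U\subset T$ such that $U\cap K_v$ is clopen in $K_v$ for every $v$. For $U\in\C$ set $m(U)=\sup_{t\in U}w(t)$, with $m(\varnothing)=0$. Each $a\in B$ determines the set $\{t\in T:a\in t\}\in\C$, which has the same gauge as $a$ and is denoted by the same letter. One has
\begin{equation}\label{meets}
U\cap K_v\neq\varnothing\quad\Longleftrightarrow\quad m(U)>v\qquad(U\in\C).
\end{equation}
Indeed, if $U$ meets $K_v$, then $U\cap K_v=a\cap K_v$ for some $a\in B$ with $m(a)>v$. So $a$ meets $K_u$ for some $u>v$, and then so does $U$. The converse is clear.

A dilation $\gamma$ of ratio $\lambda$ acts on ultrafilters and maps $K_v$ homeomorphically onto $K_{\lambda v}$. Hence it acts on $T$ and on $\C$, and $w(\gamma t)=\lambda w(t)$.

\begin{lema}\label{mixing}
Let $\mathscr F$ be a finite subset of $\C$.
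\begin{itemize}
\item[(a)] For each $\lambda\in\Q_+\setminus\{1\}$ there is a dilation $\gamma$ of ratio $\lambda$ such that $m(\gamma U\cap V)=\min\{\lambda m(U),m(V)\}$ for all $U,V\in\mathscr F$.
\item[(b)] There is $Z\in\C$ such that $m(U\cap Z)=m(U\setminus Z)=m(U)$ for all $U\in\mathscr F$.
\end{itemize}
\end{lema}

\begin{proof}
(a) For $U\in\mathscr F$ and $n\geq1$, choose $a_{U,n}\in B$ having the same trace as $U$ on $K_{1/n}$. Let $\gamma$ be given by Proposition~\ref{algebra}(c) for this countable set. Fix $v$ and take $n$ with $1/n\leq\min\{v,v/\lambda\}$. Then $\gamma U\cap V$ and $\gamma a_{U,n}\wedge a_{V,n}$ have the same trace on $K_v$. This trace is nonempty if and only if $m(a_{U,n})>v/\lambda$ and $m(a_{V,n})>v$. By (\ref{meets}), that happens exactly when $\min\{\lambda m(U),m(V)\}>v$. As $v$ is arbitrary, (a) follows.

(b) Apply (a) to $\mathscr F\cup\{z,T\setminus z\}$ and put $Z=\gamma z$.
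\end{proof}

\begin{defin}
Let $U\in\C$ have finite gauge. We denote by $X(U)$ the space of scalar functions $f$ on $U$ which are continuous on $U\cap K_v$ for every $v$ and satisfy
$$
\|f\|=\sup_{t\in U}w(t)|f(t)|<\infty.
$$
We write $E$ for the member of $\C$ determined by $e$, and we put $X=X(E)$.
\end{defin}

Since $|f|\leq\|f\|/v$ on $U\cap K_v$, this is a Banach space. In the real case it is an abstract $M$-space under the pointwise order. Observe that $\|1_U\|=m(U)$ and that $w\leq1$ on $E$. If $\gamma$ is a dilation of ratio $\lambda$, then
\begin{equation}\label{isometry}
f\longmapsto\lambda^{-1}f\circ\gamma^{-1}
\end{equation}
is an isometry of $X(U)$ onto $X(\gamma U)$.

The next proof cuts the weight into dyadic ranges, in the spirit of Benyamini's work on separable $G$-spaces \cite{benyamini}.

\begin{prop}\label{injective}
The space $X$ is $8$-injective and isomorphic to $\ell_\infty$.
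\end{prop}

\begin{proof}
For $n\geq1$ put $L_n=E\cap K_{2^{-n}}$, so that $E=\bigcup_nL_n$. By Lemma~\ref{levels}, each $L_n$ is separable and extremally disconnected. Therefore $Y=\ell_\infty(C(L_n))$ is $1$-injective and isometric to a subspace of $\ell_\infty$. There is also a linear extension operator $R_n:C(L_n)\to C(L_{n+1})$ of norm one: extend by zero to $K_{2^{-n}}$, compose with a retraction of $K_{2^{-n-1}}$ onto $K_{2^{-n}}$, and restrict to $L_{n+1}$.

Define $J:X\to Y$ by $Jf=(2^{-n}f|_{L_n})_n$. Clearly $\|J\|\leq1$. Given $h=(h_n)\in Y$, define $f_n\in C(L_n)$ by
$$
f_1=2h_1,\qquad f_{n+1}=2^{n+1}h_{n+1}+R_n\big(f_n-2^{n+1}h_{n+1}|_{L_n}\big).
$$
Then $f_{n+1}$ extends $f_n$, and induction gives $\|f_n\|_\infty\leq2^{n+2}\|h\|$. Let $\Pi h$ be the function on $E$ which extends all the $f_n$. We have $w\leq1$ on $L_1$, and $w\leq2^{1-n}$ on $L_n\setminus L_{n-1}$ for $n\geq2$. So $\Pi:Y\to X$ is an operator with $\|\Pi\|\leq8$. Moreover, $\Pi J$ is the identity of $X$.

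It follows that $X$ is $8$-injective and isomorphic to a complemented subspace of $\ell_\infty$. By Lemma~\ref{mixing}(b), $E$ contains infinitely many disjoint nonempty members of $\C$. Hence $X$ is infinite-dimensional, and Lindenstrauss' theorem applies.
\end{proof}

The isometries of $X$ will be assembled from those in (\ref{isometry}) by means of the following decomposition.

\begin{lema}\label{sum}
Let $(P_n)$ be pairwise disjoint members of $\C$ contained in $E$. Assume that $\bigcup_nP_n\cap K_v$ is dense in $E\cap K_v$ for every $v\in\Q_+$. Then $f\mapsto(f|_{P_n})_n$ is an isometry of $X$ onto $\ell_\infty(X(P_n))$.
\end{lema}

\begin{proof}
The map is contractive, and it is injective by density. Take $f_n\in X(P_n)$ with $\|f_n\|\leq1$. For $v\in\Q_+$, the $f_n$ define a continuous function, bounded by $1/v$, on a dense open subset of $E\cap K_v$. It extends to a continuous function on $E\cap K_v$ with the same bound. If $u<v$, the extensions obtained for $u$ and $v$ agree on a dense subset of $E\cap K_v$, and so on all of it. Thus they define a function $f$ on $E$ which extends every $f_n$ and is continuous on every $E\cap K_v$. Finally, if $t\in E$, then $|f(t)|\leq1/v$ for all rational $v<w(t)$. Hence $\|f\|\leq1$.
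\end{proof}

\section{Almost transitivity}

We call $f\in X$ a \emph{step function} if it takes countably many values and all its level sets belong to $\C$.

\begin{lema}\label{step}
The step functions are dense in $X$.
\end{lema}

\begin{proof}
Fix $f\in X$ and $\e>0$. Let $\Delta$ be $\e\Z$ in the real case and $\e(\Z+i\Z)$ in the complex case. With $L_n$ as above, we construct continuous functions $g_n:L_n\to\Delta$ such that $|f-g_n|<\e$ on $L_n$ and $g_{n+1}$ extends $g_n$.

The function $g_1$ exists because $L_1$ is compact and zero-dimensional. Given $g_n$, extend it to a locally constant $\Delta$-valued function on $L_{n+1}$. The required inequality holds on a clopen neighbourhood of $L_n$. On the complement of this neighbourhood, redefine the function as we did for $g_1$. The common extension $g$ of the $g_n$ is a step function, and $\|f-g\|\leq\e$ because $w\leq1$ on $E$.
\end{proof}

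We now match the pieces of two step functions by a back-and-forth argument. A countable model tells us where to choose the pieces so that they become dense in every level. This is the way one wins the open-open game of Daniels, Kunen and Zhou \cite{dkz}.

\begin{teor}\label{transitive}
The space $X$ is almost transitive.
\end{teor}

\begin{proof}
Let $0<\e<1$. By Lemma~\ref{step} it is enough to consider two step functions $f,g$ of norm one and to find a surjective isometry $S$ with $\|Sf-g\|\leq\e$. Let $f$ take the value $c_i$ on $U_i$ and let $g$ take the value $d_j$ on $V_j$, where $(U_i)$ and $(V_j)$ are countable partitions of $E$ into members of $\C$. Since $\sup_i|c_i|m(U_i)=\sup_j|d_j|m(V_j)=1$, we may assume that
$$
|c_0|\,m(U_0)>1-\e\quad\text{and}\quad|d_0|\,m(V_0)>1-\e.
$$

A \emph{match} is a triple $(P,Q,\gamma)$, where $P,Q\in\C$ are nonempty and $\gamma$ is a dilation with $\gamma P=Q$, such that for some $i,j$ one has
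\begin{equation}\label{match}
P\subset U_i,\qquad Q\subset V_j,\qquad\big|\,|c_i|\,m(P)-|d_j|\,m(Q)\,\big|<\e.
\end{equation}
A finite sequence of matches $(P_k,Q_k,\gamma_k)$ is \emph{admissible} if the $P_k$ are pairwise disjoint, the $Q_k$ are pairwise disjoint, and
$$
m\Big(U_0\setminus\bigcup_kP_k\Big)=m(U_0),\qquad m\Big(V_0\setminus\bigcup_kQ_k\Big)=m(V_0).
$$
The empty sequence is admissible.

\smallskip
{\sc Claim.} Let $W\in\C$ be a subset of $E$ which meets $K_v$. Every admissible sequence can be prolonged to an admissible sequence in which some $P_k$ and some $Q_l$ meet $W\cap K_v$.

\smallskip
\emph{Proof of the Claim.} By symmetry it suffices to deal with the $P_k$. If one of them meets $W\cap K_v$ there is nothing to do. Otherwise there is $i$ such that $R=(W\cap U_i)\setminus\bigcup_kP_k$ meets $K_v$, and so $m(R)>v$ by (\ref{meets}). Put
$$
U'=U_0\setminus\bigcup_kP_k,\qquad V'=V_0\setminus\bigcup_kQ_k.
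$$
Let $Z$ be given by Lemma~\ref{mixing}(b) for $\{R,U',V'\}$. The number $|c_i|m(R)$ lies in $[0,1]$, while $|d_0|m(V')>1-\e$. So we can choose $\lambda\in\Q_+\setminus\{1\}$ such that
$$
\lambda m(R)<m(V')\quad\text{and}\quad\big|\,|c_i|\,m(R)-|d_0|\,\lambda m(R)\,\big|<\e.
$$
By Lemma~\ref{mixing}(a) there is a dilation $\gamma$ of ratio $\lambda$ for which the set
$$
Q=\gamma(R\cap Z)\cap(V'\cap Z)
$$
has gauge $\min\{\lambda m(R),m(V')\}=\lambda m(R)$. Put $P=\gamma^{-1}Q$. Then $P\subset R\cap Z$ and $m(P)=m(R)>v$. Hence $(P,Q,\gamma)$ is a match and $P$ meets $W\cap K_v$. The sets $P$ and $Q$ are disjoint from the previous $P_k$ and $Q_k$, respectively. Both are contained in $Z$, so $m(U'\setminus P)=m(U')$ and $m(V'\setminus Q)=m(V')$. Therefore the prolonged sequence is admissible, and the Claim is proved.

\smallskip
Let $M$ be a model containing $B$, $m$, $E$, $f$, $g$, $\e$ and the two indexed partitions. There are countably many pairs $(W,v)$ such that $W\in\C\cap M$, $v\in\Q_+$, $W\subset E$ and $W$ meets $K_v$. Apply the Claim to them one after another. By elementarity, each prolongation can be chosen in $M$. We obtain a sequence of matches $(P_n,Q_n,\gamma_n)$, each of which belongs to $M$.

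Fix $v\in\Q_+$. Every element of $B^v\cap M$ is the trace on $K_v$ of an element of $B\cap M$. So, by construction, the sets $P_n\cap K_v$ together with $K_v\setminus E$ form a predense subset of $B^v\cap M$. This subalgebra is regular in $B^v$, by Lemmas~\ref{levels} and \ref{projective}(c). Hence $\bigcup_nP_n\cap K_v$ is dense in $E\cap K_v$. The same is true of the $Q_n$. Lemma~\ref{sum} now yields isometric identifications
$$
X=\ell_\infty(X(P_n))\qquad\text{and}\qquad X=\ell_\infty(X(Q_n)).
$$

Let $\alpha_n$ be the value of $f$ on $P_n$, let $\beta_n$ be the value of $g$ on $Q_n$, and let $\lambda_n$ be the ratio of $\gamma_n$. Choose unimodular scalars $\theta_n$ such that $\theta_n\alpha_n\overline{\beta_n}\geq0$. By (\ref{isometry}), the formula
$$
S_nh=\theta_n\lambda_n^{-1}\,h\circ\gamma_n^{-1}
$$
defines an isometry of $X(P_n)$ onto $X(Q_n)$. Since $m(Q_n)=\lambda_nm(P_n)$, it follows from (\ref{match}) that
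$$
\|S_n(f|_{P_n})-g|_{Q_n}\|=\big|\lambda_n^{-1}|\alpha_n|-|\beta_n|\big|\,m(Q_n)=\big|\,|\alpha_n|\,m(P_n)-|\beta_n|\,m(Q_n)\,\big|<\e.
$$
The sum $S$ of the operators $S_n$ is a surjective isometry of $X$, and $\|Sf-g\|\leq\e$.
\end{proof}

Theorem~\ref{main} follows from Proposition~\ref{injective} and Theorem~\ref{transitive}. Combining it with the results quoted in the Introduction and with Pe\l czy\'nski's isomorphism between $L_\infty[0,1]$ and $\ell_\infty$ \cite{pelczynski}, one gets:

\begin{cor}
Let $1\leq p\leq\infty$. The space $L_p[0,1]$ always has an equivalent almost transitive norm. The space $\ell_p$ has one if and only if $p=2$ or $p=\infty$.
\end{cor}

\begin{remark}
(a) Problem 5.12 in \cite{cfr} asks for a symmetric space, not isomorphic to $\ell_2$, with an almost transitive renorming. If the term is understood to cover all symmetric sequence spaces, then $\ell_\infty$ is an example. Our result says nothing about spaces with a symmetric basis.

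(b) We do not know whether $\ell_\infty$ has an equivalent transitive norm.
\end{remark}

\end{document}
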